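\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\xe}{\mathrel{{\oplus}{=}}}
\title{Counting-hierarchy hardness of the word problem\\ for bireversible automaton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Mealy automaton is bireversible if each transition is determined by either of its two states together with either of its two letters. We construct a bireversible automaton over the binary alphabet whose group has a word problem that is hard for every level of the counting hierarchy. In particular, this word problem is NP-hard, coNP-hard and PP-hard. Such an automaton cannot discard a malformed input, so the reduction must compute correctly on every input. It stores registers in nested pairs of positions and obtains a clock of exponential period as the difference of two running sums. The same group contains nontrivial elements of length polynomial in $n$ that fix all words of length $2^n$. The hardness result also holds for a bireversible automaton with three states, and for a finitely generated subgroup of the commensurator of a free group.
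\end{abstract}

\section{Introduction}
A Mealy automaton reads a word one letter at a time and writes one letter at each step. If every state permutes the alphabet, then every state defines a permutation of the set of words. These permutations generate the \emph{group of the automaton}. The automaton is \emph{bireversible} if it remains deterministic when input and output are exchanged, when its transitions are reversed, and when both changes are made. We consider the \emph{word problem} for the group of a fixed bireversible automaton: given a product of states and their inverses, decide whether it is the identity.

Steinberg~\cite{Steinberg} observed that the word problem of every automaton group is in PSPACE and asked whether it can be PSPACE-complete. D'Angeli, Rodaro and W\"achter~\cite{DRW} proved the corresponding statement for inverse semigroups. They also answered a question of Cain~\cite{Cain} by showing that exponentially long inputs may be needed to distinguish two elements of an automaton semigroup. W\"achter and Wei\ss~\cite{WW} then constructed an automaton group over two letters with a PSPACE-complete word problem.

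Restrictions on the automaton can make the problem much easier. It is solvable in logarithmic space for contracting groups~\cite{BFLW} and in polynomial time for automata of polynomial activity~\cite{Bondarenko}. Kotowsky and W\"achter~\cite{KW} showed that it is coNP-complete for finitary automata when the automaton is part of the input.

Bireversible automata were introduced by Macedo\'nska, Nekrashevych and Sushchansky~\cite{MNS} to describe the tree automorphisms that commensurate a free group. Glasner and Mozes~\cite{GM} related them to lattices in products of two trees, and used them to generate free groups and groups with property~(T). Further examples are the lamplighter groups over finite abelian groups~\cite{BDR,SS,FrancoeurLamp} and the affine arithmetic groups of Caprace and Vast~\cite{CV}. All these examples embed in finite products of linear groups, so their word problems are solvable in logarithmic space~\cite{LZ,Simon}. Bondarenko and Kivva~\cite[Question~1]{BK} asked whether linearity holds throughout the class. Finite nonsolvable groups give $\mathsf{NC}^1$-hardness~\cite{Barrington}, but to our knowledge it has remained open whether every group in the class has a word problem in P, or even in coNP.

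The known simulations of Turing machines do not apply to this class. The construction in~\cite{WW} uses states that act as the identity and can be entered but never left. In a bireversible automaton, every connected component is strongly connected, so no part of the input can be rejected permanently. The restriction also affects the groups themselves. Klimann~\cite{Klimann} proved that an element of infinite order forces exponential growth. Francoeur~\cite{Francoeur} proved that cyclic subgroups are undistorted, and deduced that bireversible automata generate strictly fewer groups than invertible reversible automata.

Completeness for coNP is known for several other groups of reversible transformations. Birget~\cite{Birget} proved it for groups related to Thompson's groups, Jordan~\cite{Jordan} for reversible circuits, and Salo~\cite{Salo} for groups of reversible cellular automata. In each case, a nontrivial element has a witness of polynomial size. A basic tool in this area is the commutator method of Barrington~\cite{Barrington} and of Ben-Or and Cleve~\cite{BC}. Buhrman, Cleve, Kouck\'y, Loff and Speelman~\cite{BCKLS} developed it into a method for computing with registers whose initial contents are arbitrary. We use this method throughout.

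We show that bireversibility does not make the word problem tractable. Recall that the counting hierarchy $\CH$ is the union of $\mathsf P$, $\mathsf{PP}$, $\mathsf{PP}^{\mathsf{PP}}$, and so on, and that it contains the polynomial hierarchy. We call a problem \emph{$\CH$-hard} if every language in $\CH$ has a polynomial-time many-one reduction to it.

\begin{theorem}\label{thm:main}
There is a bireversible automaton $\A$ over $\{0,1\}$ whose group has a $\CH$-hard word problem. More precisely, a counting sentence $\Phi$ with $d$ quantifiers can be transformed in time $16^d|\Phi|^{O(1)}$ into a product of states of $\A$ that is the identity if and only if $\Phi$ is false.
\end{theorem}

Thus this word problem lies outside the polynomial hierarchy unless that hierarchy collapses. The reduction remains polynomial for $O(\log|\Phi|)$ counting quantifiers. It does not give PSPACE-hardness, which we leave open.

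The proof simulates a register machine in which each register holds an arbitrary infinite sequence and may be modified using only earlier registers. The main step is to show that this machine can compute running sums modulo $2^k$ with polynomially many instructions. Comparing two running sums then cancels the unknown initial contents.

The construction also yields short elements that act nontrivially only on very long words, and Schreier graph components of superpolynomial diameter (Corollary~\ref{cor:depth}). The hardness result transfers to commensurators of free groups (Corollary~\ref{cor:comm}) and to an automaton with three states (Theorem~\ref{thm:three}).

The definitions and the upper bound are in Section~2. The reduction and its consequences are in Section~3.

\section{Preliminaries and membership in PSPACE}
An \emph{automaton} consists of a finite state set $Q$, a finite alphabet $A$, and one transition $q\xrightarrow{a\mid b}q'$ for each $(q,a)\in Q\times A$, where $b\in A$ and $q'\in Q$. It is \emph{invertible} if the pair $(q,b)$ determines the transition. It is \emph{bireversible} if each of $(q,b)$, $(q',a)$ and $(q',b)$ determines the transition. A state maps a finite or infinite input to the output of the run starting at that state.

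Products and lists of operations are applied from left to right. Thus $w=q_1\cdots q_\ell$ passes its input through $q_1$, then through $q_2$, and so on. We write $w\cdot a\in Q^\ell$ for the states reached after the input letter $a$. The \emph{Schreier graph} $\Gamma_\ell$ of the dual automaton has vertex set $Q^\ell$ and an undirected edge between $w$ and $w\cdot a$ for all $w$ and $a$. For a bireversible automaton, $w\mapsto w\cdot a$ is a permutation. Indeed, $a$ and the successor of $q_1$ determine both $q_1$ and the letter passed to $q_2$, and the argument can be repeated.

For completeness, we include the upper bound of Steinberg~\cite{Steinberg}.

\begin{lemma}\label{lem:space}
The word problem for the group of an invertible automaton belongs to $\PSPACE$.
\end{lemma}
\begin{proof}
Adjoin inverse states, whose transitions are obtained by exchanging input and output. A product $w$ of length $\ell$ is nontrivial exactly when some state sequence reachable from $w$ moves a letter. A nondeterministic machine can guess the input letters one at a time, storing only the current state sequence and a counter bounded by $(2|Q|)^\ell$. The claim follows from Savitch's theorem~\cite{Savitch} and closure under complement.
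\end{proof}

We work with sequences of bits indexed by $t=0,1,2,\ldots$. Their sum modulo two, denoted by $\oplus$, and their product are taken pointwise. Put
\[
(\Sigma f)(t)=\bigoplus_{t'<t}f(t'),\qquad \Sigma^+f=f\oplus\Sigma f.
\]
The operation $y\xe f$ replaces $y$ by $y\oplus f$ and changes nothing else. We write $[P]$ for $1$ if the statement $P$ holds, and for $0$ otherwise. The next lemma is the form of the commutator method~\cite{BC,BCKLS} that we need.

\begin{lemma}\label{lem:comm}
Let $y,z_1,z_2$ be distinct coordinates, and let $E_i$ be the operation $z_i\xe\varphi_i$. Assume that none of the operations below changes the value of $\varphi_1$ or $\varphi_2$.
\begin{enumerate}
\item[(a)] If $Y$ is $y\xe J(z_1)$ with $J$ additive, then $(YE_1)^2$ is $y\xe J(\varphi_1)$.
\item[(b)] If $Y$ is $y\xe J(z_1,z_2)$ with $J$ additive in each argument, then $(YE_1YE_2)^2$ is $y\xe J(\varphi_1,\varphi_2)$.
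\end{enumerate}
The map $J$ may also depend on coordinates that are not modified.
\end{lemma}
\begin{proof}
Each $E_i$ that occurs is applied twice, so $z_i$ is restored. In (a), the total added to $y$ is $J(z_1)\oplus J(z_1\oplus\varphi_1)$. In (b), it is
\[
J(z_1,z_2)\oplus J(z_1\oplus\varphi_1,z_2)\oplus J(z_1\oplus\varphi_1,z_2\oplus\varphi_2)\oplus J(z_1,z_2\oplus\varphi_2).
\]
Expanding these expressions gives the result.
\end{proof}

A \emph{counting sentence} has the form
\begin{equation}\label{eq:sentence}
\Phi=\exists^{\geq\theta_d}y_d\ \cdots\ \exists^{\geq\theta_1}y_1\quad F(y_1,\ldots,y_d).
\end{equation}
Here each $y_i$ ranges over $\{0,1\}^n$, which we identify with $\{0,\ldots,2^n-1\}$, the thresholds satisfy $1\leq\theta_i\leq2^n$, and $F$ is a 3-CNF formula. Put $F_0=F$ and
\begin{equation}\label{eq:Fi}
F_i(y_{i+1},\ldots,y_d)=\Bigl[\,\sum_{y}F_{i-1}(y,y_{i+1},\ldots,y_d)\geq\theta_i\Bigr]\qquad(1\leq i\leq d).
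\end{equation}
The sentence is true if $F_d=1$. Its encoding lists all variables, so $|\Phi|\geq nd$.

\medskip
\noindent\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
\textbf{Evaluation of counting sentences.}\\
\textbf{Input:} a sentence $\Phi$ as in~\eqref{eq:sentence}, with thresholds written in binary.\\
\textbf{Question:} is $\Phi$ true?
\end{minipage}}
\medskip

The counting hierarchy is closed under complement. By the results of Wagner~\cite{Wagner} and Tor\'an~\cite{Toran}, each of its languages is defined by a fixed number of majority quantifiers over strings of polynomial length, followed by a polynomial-time predicate. Write this predicate as a circuit, and encode the circuit by a 3-CNF formula with one new variable per gate. The new variables are uniquely determined by the old ones, so they can be placed in the innermost block without changing the count. Pad the other blocks with unused variables and scale their thresholds. It follows that every language in $\CH$ reduces in polynomial time to the evaluation of counting sentences with a fixed value of $d$.

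\section{Hardness for the counting hierarchy}
\subsection{Construction}\label{sec:construction}
Cut an infinite binary input into \emph{frames} of seven letters, and name the letters of frame $t$, in order,
\[
v_1(t),\quad v_2(t),\quad x'(t),\quad u(t),\quad x''(t),\quad a(t),\quad b(t).
\]
We regard the letters as belonging to six \emph{tracks}. Five of them are $v_1,v_2,u,a,b$, and the sixth contains both $x'$ and $x''$. On this last track we use the coordinates
\[
x=x'\oplus\Sigma(x'\oplus x''),\qquad \bar x=x\oplus x''.
\]
These are the successive partial sums of the track, so $(x',x'')\mapsto(x,\bar x)$ is a bijection. Adding the same sequence to $x'$ and $x''$ adds it to $x$ and leaves $\bar x$ unchanged.

Consider the following ten involutions, where $i\in\{1,2\}$:
\begin{gather}
a\xe1,\qquad b\xe1,\qquad a\xe\Sigma b,\qquad b\xe\Sigma^+a,\label{eq:gen1}\\[2pt]
\begin{gathered}
u\xe(\Sigma a)\,x,\qquad v_i\xe\Sigma a,\qquad v_i\xe(\Sigma a)(\Sigma u),\\
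x\xe(\Sigma a)(\Sigma^+v_1)(\Sigma^+v_2).
\end{gathered}\label{eq:gen2}
\end{gather}
Each modifies one track, called its \emph{target}.

\begin{lemma}\label{lem:automaton}
These ten operations are states of a bireversible automaton $\A$ over $\{0,1\}$.
\end{lemma}
\begin{proof}
For each operation, we construct an automaton that stores the current position modulo seven and the parities of the five tracks other than the target. At a position outside the target, it copies the letter and adds it to the corresponding parity. At a position in the target, it leaves the parities unchanged and adds a prescribed product of them to the letter. The empty product is $1$.

Start at position zero with all parities zero. At $a(t)$, the parity of $b$ is $(\Sigma b)(t)$. At $b(t)$, the parity of $a$ is $(\Sigma^+a)(t)$, whereas it is $(\Sigma a)(t)$ at the first five positions of the frame. At $u(t)$, the parity of the sixth track is $x(t)$. At $v_i(t)$, the parity of $u$ is $(\Sigma u)(t)$. At both $x'(t)$ and $x''(t)$, the parity of $v_i$ is $(\Sigma^+v_i)(t)$. Hence every right-hand side in~\eqref{eq:gen1} and~\eqref{eq:gen2} is a product of stored parities at the required positions.

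Either state of a transition determines its position in the frame. At a target position, either state determines the other, and then either letter determines the other. At any other position, the two letters are equal, and this letter together with either state determines the other state. Thus each of the ten automata is bireversible. We let $\A$ be their disjoint union.
\end{proof}

From now on, a \emph{group word} is a product of these ten states. The purpose of~\eqref{eq:gen1} is to replace the factor $\Sigma a$ in~\eqref{eq:gen2} by a periodic sequence of our choice.

\begin{lemma}\label{lem:mask}
Let $N$ be a power of two, and let $\mu$ be a fixed $N$-periodic sequence with $\mu(0)=0$. Each operation obtained from~\eqref{eq:gen2} by replacing $\Sigma a$ with $\mu$ is given by a group word of length $O(N^2)$, computable in time $N^{O(1)}$.
\end{lemma}
\begin{proof}
Put $e_j(t)=\binom tj\bmod2$, so that $\Sigma e_j=e_{j+1}$. These sequences are linearly independent, since $e_j(j)=1$ and $e_j(t)=0$ for $t<j$. By Lucas' theorem, $e_0,\ldots,e_{N-1}$ are $N$-periodic, so they form a basis of the $N$-periodic sequences. The \emph{degree} of a nonzero linear combination of the $e_j$ is its largest index. Both $\Sigma$ and $\Sigma^+$ increase the degree by one.

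For fixed sequences $f,g$, let $\tau(f,g)$ add $f$ to $a$ and $g$ to $b$. Let $T$ be the linear map $b\xe\Sigma^+a$ followed by $a\xe\Sigma b$. Then $T^{-1}\tau(f,g)T=\tau(f',g')$, where
\[
g'=g\oplus\Sigma^+f,\qquad f'=f\oplus\Sigma g'.
\]
If $f$ has degree $j$ and $g$ is zero or has degree at most $j$, then $g'$ and $f'$ have degrees $j+1$ and $j+2$. Start from $\tau(1,0)$ and from $T^{-1}\tau(0,1)T=\tau(e_1,1)$. Repeated conjugation gives, for each $j<N$, a group word of length $O(N)$ for some $\tau(f_j,g_j)$ with $f_j$ of degree $j$.

The sequence $f(t)=\mu(t)\oplus\mu(t+1)$ is a sum of distinct $f_j$, which can be found by Gaussian elimination. We thus obtain a group word of length $O(N^2)$ for some $\tau(f,g)$. Since $\mu(0)=0$, we have $\Sigma f=\mu$. Apply Lemma~\ref{lem:comm}(a) with $z_1=(a,b)$.
\end{proof}

A \emph{triangular program} acts on registers $s_1,\ldots,s_M$, each containing an infinite sequence of bits. It is a finite list of instructions
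\begin{equation}\label{eq:instruction}
s_p\xe fg,\qquad f,g\in\{1\}\cup\{s_j,\Sigma s_j:j<p\}.
\end{equation}
Every instruction is an involution, so reversing a program gives its inverse. A program is \emph{trivial} if it restores all registers for every choice of their initial contents. We now store all $M$ registers in the single sequence $x$.

\begin{proposition}\label{prop:simulation}
A triangular program with $M$ registers and $\ell$ instructions can be transformed, in time polynomial in $M$ and $\ell$, into a group word of length $O(\ell M^2)$ that is the identity exactly when the program is trivial. The transformation treats each instruction separately.
\end{proposition}
\begin{proof}
Let $N$ be the least power of two with $N\geq2M+2$. Frame $mN+o$, where $0\leq o<N$, has \emph{offset} $o$ in \emph{block} $m$. Register $j$ \emph{owns} the frames of offsets $j$ and $N-1-j$. Let $\mu_j$ be their indicator sequence. The pairs of offsets are nested, with later registers lying inside earlier ones.

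Define $s_j$ and $\bar s_j$ by
\begin{equation}\label{eq:register}
\begin{aligned}
s_j(m)&=\Sigma(\mu_jx)(mN+o)\qquad(j<o\leq N-1-j),\\
\bar s_j(m)&=\Sigma(\mu_jx)(mN+N).
\end{aligned}
\end{equation}
The first value does not depend on $o$ in the stated range. The bits $s_j(0),\bar s_j(0),s_j(1),\ldots$ are the successive partial sums of $x$ over the frames owned by $j$. We may therefore use them as coordinates in place of these values of $x$. Adding a bit $h(m)$ to $x$ at both frames owned by $j$ in each block $m$ performs $s_j\xe h$ and fixes every other coordinate.

Consider an instruction~\eqref{eq:instruction}. Let $\eta$ and $\eta'$ be the indicator sequences of the offsets $p$ and $N-p$. Associate with an operand $f$ the sequence
\[
\varphi_f=\begin{cases}
\eta\oplus\eta',&f=1,\\
(\eta\oplus\eta')\,\Sigma(\mu_jx),&f=s_j,\\
\eta'\,\Sigma(\mu_jx),&f=\Sigma s_j.
\end{cases}
\]
For $j<p$, both $p$ and $N-p$ lie in the range of~\eqref{eq:register}. In the first two cases, $\varphi_f$ therefore has two equal entries in each block, and these cancel in later partial sums. In the third case, block $m$ contributes $s_j(m)$ once, just after the second frame owned by $p$. In all cases,
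\begin{equation}\label{eq:read}
(\Sigma^+\varphi_f)(t)=f(m)\qquad\text{for }t\in\{mN+p,\ mN+N-1-p\}.
\end{equation}

All the indicator sequences above are $N$-periodic and vanish at zero. Lemma~\ref{lem:mask} gives $v_i\xe\varphi_1$ directly. For the other operands, it gives $u\xe\mu_jx$ and $v_i\xe\mu\,\Sigma u$ with $\mu=\eta\oplus\eta'$ or $\mu=\eta'$. Lemma~\ref{lem:comm}(a) then gives $v_i\xe\varphi_f$.

Finally, Lemma~\ref{lem:mask} gives the operation
\[
Y:\quad x\xe\mu_p(\Sigma^+v_1)(\Sigma^+v_2).
\]
It changes $x$ only at frames owned by $p$, so it does not change $\varphi_f$ or $\varphi_g$. By Lemma~\ref{lem:comm}(b), we obtain $x\xe\mu_p(\Sigma^+\varphi_f)(\Sigma^+\varphi_g)$ with a group word of length $O(N^2)$. By~\eqref{eq:read}, this word performs the instruction and fixes all other coordinates. Since the registers can have arbitrary initial contents, the concatenation of these words is the identity exactly when the program is trivial.
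\end{proof}

\subsection{Arithmetic with arbitrary initial contents}
It remains to construct triangular programs. We now use $t$ for the index of a register sequence. A \emph{signal} is a function from register contents to sequences of bits. It has \emph{level $p$ and cost $L$} if it depends only on $s_1,\ldots,s_p$ and can be added to any register $s_i$ with $i>p$ by a program on $s_1,\ldots,s_i$ of length at most $L$. This program must restore all other registers. In particular, $s_j$ and $\Sigma s_j$ have level $j$ and cost $1$.

A transformation $U$ has \emph{level $p$} if it changes only $s_1,\ldots,s_p$, and their new contents depend only on these registers. We write $f\circ U$ for the value that a signal $f$ would have after applying $U$. A \emph{formula} is built from the constants $0,1$ and its inputs by binary sums $\oplus$ and binary products.

\begin{lemma}\label{lem:formula}
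A formula of depth $D$ in signals of level $p$ and cost $L$ has level $p+2D$ and cost $4^D(L+2)$. If $f$ has level $p$ and cost $L$, and $U$ has level $p$ and a program of length $L'$, then $f\circ U$ has level $p$ and cost $L+2L'$.
\end{lemma}
\begin{proof}
A sum of two signals is added by adding each in turn. For a product, use Lemma~\ref{lem:comm}(b) with the instruction $s_i\xe s_{p+1}s_{p+2}$. This gives level $p+2$ and cost $4L+4$. By induction, depth $D$ gives cost at most $4^D(L+2)-2$. For the second assertion, apply $U$, then $s_i\xe f$, then $U^{-1}$.
\end{proof}

We use the usual formulas for arithmetic. For integers $\alpha,\beta$ with bits $\alpha_i,\beta_i$, the carry and the borrow into position $j$ are
\[
\bigoplus_{i<j}\alpha_i\beta_i\prod_{i<l<j}(\alpha_l\oplus\beta_l)
\qquad\text{and}\qquad
\bigoplus_{i<j}(1\oplus\alpha_i)\beta_i\prod_{i<l<j}(1\oplus\alpha_l\oplus\beta_l).
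\]
The borrow equals $[\alpha\bmod2^j<\beta\bmod2^j]$. Thus comparisons of $\kappa$-bit integers, and the bits of their sums and differences, have formulas of depth $O(\log\kappa)$.

Fix a size parameter $\Lambda\geq2$. We reserve the registers $s_\Delta,s_{2\Delta},\ldots$ as \emph{data registers}, and use the intervening registers only in Lemma~\ref{lem:formula}. A signal is \emph{easy} over the first $q$ data registers if it depends only on them and has level $q\Delta+O(\log\Lambda)$ and cost $\Lambda^{O(1)}$. A transformation is \emph{easy} if it has a program of length $\Lambda^{O(1)}$. By Lemma~\ref{lem:formula}, easy signals are preserved by formulas of depth $O(\log\Lambda)$ and by composition with easy transformations of the same data registers.

We will nest these two rules only a bounded number of times. The implied constants are therefore absolute, and do not depend on $\Delta$. We choose $\Delta=O(\log\Lambda)$ larger than all the resulting increases in level. An easy signal can then be added to any later data register. All the programs for easy signals and transformations below are constructed in time $\Lambda^{O(1)}$.

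A \emph{variable} $r$ of width $\kappa$ consists of $\kappa$ consecutive data registers $r^{(0)},\ldots,r^{(\kappa-1)}$. Its content is the sequence $r(t)=\sum_j2^jr^{(j)}(t)$ in $\Z/2^\kappa\Z$. Its \emph{running sum} is
\[
\widehat r(t)=\sum_{t'<t}r(t')\pmod{2^\kappa}.
\]
All widths will be polynomial in $\Lambda$. A function with values in sequences over $\Z/2^\kappa\Z$ is easy if each of its bits is an easy signal.

\begin{lemma}\label{lem:arith}
Let $r$ be a variable of width $\kappa$.
\begin{enumerate}
\item[(a)] If $h$ is easy over the data registers preceding $r$, then $r\leftarrow r+h$ is easy.
\item[(b)] The running sum $\widehat r$ is easy over the data registers up to the end of $r$.
\item[(c)] The fixed sequence $t\bmod2^\kappa$ is easy over the same registers.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), process $j=\kappa-1,\ldots,0$ in this order. Add to $r^{(j)}$ the bit $h^{(j)}$ and the carry into position $j$ in $r+h$. The lower bits of $r$ are still unchanged, so this carry is an easy signal over earlier data registers.

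For (b), we recode $r$ in place. Let $R=\widehat r$ be the running sum of its original content. We construct an easy transformation $U$ after which register $r^{(j)}$ contains
\begin{equation}\label{eq:recode}
R^{(j)}(t)\oplus R^{(j)}(t+1)\qquad(t\geq0).
\end{equation}
Process $j=0,\ldots,\kappa-1$ in this order, and suppose that the registers below $j$ have been recoded. Since $R(0)=0$, their current contents satisfy
\[
(\Sigma r^{(l)})(t)=R^{(l)}(t),\qquad(\Sigma^+r^{(l)})(t)=R^{(l)}(t+1)\qquad(l<j).
\]
The number $R(t+1)$ is obtained by adding the original value $r(t)$ to $R(t)$. The carry into position $j$ in this addition is
\[
\bigl[\,R(t+1)\bmod2^j<R(t)\bmod2^j\,\bigr].
\]
It is therefore a formula of depth $O(\log\kappa)$ in the current values of $r^{(l)}$ and $\Sigma r^{(l)}$, $l<j$. Adding it to $r^{(j)}$ produces~\eqref{eq:recode}. Each step reads only signals of cost $1$, so the total length of the $\kappa$ steps is polynomial. Finally, $R^{(j)}=(\Sigma r^{(j)})\circ U$.

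For (c), let $I$ be the easy transformation $r\leftarrow r+1$. For every initial content of $r$, we have $(\widehat r\circ I)(t)-\widehat r(t)\equiv t\pmod{2^\kappa}$. The claim follows from (b) and the subtraction formula.
\end{proof}

We must also read the effect of transformations that are not easy. The next lemma does so with only four calls to the transformation. It follows the treatment of sums of products in~\cite{BCKLS}.

\begin{lemma}\label{lem:bilinear}
Let $W$ be a transformation of the first $q$ data registers, depending only on these registers and given by a program of length $L$. Let $z_1,\ldots,z_K,r$ be later variables of width $\kappa$, in this order, with $K\leq\Lambda^{O(1)}$. For $1\leq h\leq K$, let $\alpha_h$ and $\beta_h$ be easy over the first $q$ data registers, with entries in $\Z/2^\kappa\Z$ and $\{0,1\}$, respectively. Then
\[
r\leftarrow r+\sum_{h=1}^K\alpha_h\cdot(\beta_h\circ W)
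\]
has a program of length $4L+\Lambda^{O(1)}$.
\end{lemma}
\begin{proof}
Let $D$ add $\alpha_h$ to $z_h$ for every $h$, and let $E$ add $\sum_hz_h\beta_h$ to $r$. Each is a product of $K$ additions from Lemma~\ref{lem:arith}(a), so both are easy. The transformation $E'=WEW^{-1}$ adds $\sum_hz_h(\beta_h\circ W)$ to $r$. Hence $DE'D^{-1}(E')^{-1}$ adds
\[
\sum_h(z_h+\alpha_h)(\beta_h\circ W)-\sum_hz_h(\beta_h\circ W)
\]
to $r$ and restores every other register.
\end{proof}

\subsection{Counting quantifiers}
Fix a sentence $\Phi$ as in~\eqref{eq:sentence}, and put $\Lambda=|\Phi|$, $k=n+2$ and $B=2^k$. For $1\leq i\leq d$, write the digit of weight $B^{i-1}$ in the base-$B$ expansion of $t$ as
\[
y_i(t)+2^n\sigma_i(t),\qquad 0\leq y_i(t)<2^n,\quad\sigma_i(t)\in\{0,1,2,3\}.
\]
We call $\sigma_i$ the \emph{phase} of quantifier $i$. Phase $0$ accumulates a count and phase $1$ tests it. Phase $2$ removes the count by repeating the computation with the opposite sign, as in Bennett's uncomputation~\cite{Bennett}. Phase $3$ is idle. Accordingly, let $\varepsilon_i(t)$ be $1,0,-1,0$ in phases $0,1,2,3$, respectively, and put
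\[
\gamma_i(t)=\bigl[\,B^{i-1}\text{ divides }t,\ \ \sigma_i(t)=1\ \text{ and }\ y_i(t)+1\geq\theta_i\,\bigr].
\]
Define fixed integer sequences by $\pi_0(t)=F(y_1(t),\ldots,y_d(t))$ and
\begin{equation}\label{eq:pulse}
c_i(t)=\sum_{t'<t}\varepsilon_i(t')\pi_{i-1}(t'),\qquad
\pi_i(t)=\gamma_i(t)\,\bigl[\,c_i(t)\equiv y_i(t)+1\ (\mathrm{mod}\ B)\,\bigr].
\end{equation}

\begin{lemma}\label{lem:pulse}
Let $0\leq i\leq d$, and let $I$ be an interval of $B^i$ integers starting at a multiple of $B^i$. Then
\[
\sum_{t\in I}\pi_i(t)=F_i(y_{i+1},\ldots,y_d),
\]
where $y_{i+1},\ldots,y_d$ are the values common to all $t\in I$. In particular, $\pi_d$ is identically zero exactly when $\Phi$ is false.
\end{lemma}
\begin{proof}
The case $i=0$ is the definition. For $i\geq1$, split $I$ into $B$ intervals of length $B^{i-1}$, and put $C=\sum_yF_{i-1}(y,y_{i+1},\ldots,y_d)$. By induction, the sums of $\varepsilon_i\pi_{i-1}$ over the four phases of $I$ are $C,0,-C,0$. The same cancellation occurs in every earlier interval of length $B^i$. Thus $c_i$ is zero at the start of $I$ and equals $C$ throughout phase $1$.

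In that phase, $\gamma_i$ selects exactly one index for each value of $y_i+1$ in $\{\theta_i,\ldots,2^n\}$. Since $0\leq C\leq2^n<B$, the congruence in~\eqref{eq:pulse} is an equality. It holds at exactly one selected index if $C\geq\theta_i$, and at none otherwise. This agrees with~\eqref{eq:Fi}.
\end{proof}

Table~\ref{tab:example} illustrates the case $n=d=1$, with $F(0)=F(1)=1$ and $\theta_1=2$. The count reaches $2$, is recognized at $t=3$, and returns to zero.

\begin{table}[htbp]
\centering
\begin{tabular}{@{}l*{8}{r}@{}}
\toprule
$t$ &0&1&2&3&4&5&6&7\\
\midrule
$\sigma_1$ &0&0&1&1&2&2&3&3\\
$y_1$ &0&1&0&1&0&1&0&1\\
$\varepsilon_1\pi_0$ &1&1&0&0&$-1$&$-1$&0&0\\
$c_1$ &0&1&2&2&2&1&0&0\\
$\pi_1$ &0&0&0&1&0&0&0&0\\
\bottomrule
\end{tabular}
\caption{One period of the sequences for a true sentence.}\label{tab:example}
\end{table}

To compute $\pi_i$, we must test equality of two long integers with a bounded number of calls to the preceding stage. We first compute their Hamming distance and then test whether this small number is zero. A similar device is used for equality tests in secure computation~\cite{LT}.

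\begin{proposition}\label{prop:reduction}
In time $16^d\Lambda^{O(1)}$, one can construct a triangular program with $\Lambda^{O(1)}$ registers that is trivial if and only if $\Phi$ is false.
\end{proposition}
\begin{proof}
Allocate variables in the order
\[
r_0,\quad r_1,\ \rho_1,\quad r_2,\ \rho_2,\quad\ldots,\quad r_d,\ \rho_d,\quad r_{d+1}.
\]
The width of $r_0$ is $dk$, that of every other $r_i$ is $k$, and that of $\rho_i$ is $\kappa=\lceil\log_2(k+1)\rceil$. Note that $k<2^\kappa\leq2k$. Immediately before each of $\rho_1,r_2,\ldots,\rho_d,r_{d+1}$, insert $2k$ auxiliary variables of the same width, for use in Lemma~\ref{lem:bilinear}. The total number of registers is polynomial in $\Lambda$.

By Lemma~\ref{lem:arith}(c) applied to $r_0$, the bits of all $y_i$ and $\sigma_i$ are easy. The sequences $\pi_0$, $\gamma_i$ and $\varepsilon_i\bmod B$ are given by formulas of depth $O(\log\Lambda)$ in these bits, so they are easy as well. Put $\varepsilon_{d+1}=1$. We construct programs for the transformations
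\[
W_i:\quad r_i\leftarrow r_i+\varepsilon_i\pi_{i-1}\qquad(1\leq i\leq d+1).
\]
The transformation $W_1$ is easy by Lemma~\ref{lem:arith}(a).

Suppose that $W_i$ has a program of length $L_i$, where $i\leq d$. Put $R=\widehat{r_i}$ and $Z=R+y_i+1$, both modulo $B$. These functions are easy, and their programs do not involve $W_i$. By~\eqref{eq:pulse},
\[
R\circ W_i=R+c_i\pmod B.
\]
Let $H(t)$ be the Hamming distance between the $k$-bit numbers $(R\circ W_i)(t)$ and $Z(t)$. Although $H$ depends on the register contents, its zero set does not:
\begin{equation}\label{eq:zero}
H(t)=0\quad\Longleftrightarrow\quad c_i(t)\equiv y_i(t)+1\pmod B.
\end{equation}
Moreover,
\[
H=\sum_{j=0}^{k-1}\Bigl((1-Z^{(j)})\cdot\bigl(R^{(j)}\circ W_i\bigr)+Z^{(j)}\cdot\bigl((1-R^{(j)})\circ W_i\bigr)\Bigr).
\]
Lemma~\ref{lem:bilinear} therefore gives a program of length $4L_i+\Lambda^{O(1)}$ for the transformation $V_i:\rho_i\leftarrow\rho_i+H$.

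Since $0\leq H(t)\leq k<2^\kappa$, this transformation preserves $\rho_i(t)$ exactly when $H(t)=0$. By~\eqref{eq:pulse} and~\eqref{eq:zero},
\[
\varepsilon_{i+1}\pi_i=\sum_{e=0}^{2^\kappa-1}\bigl(\varepsilon_{i+1}\gamma_i\,[\rho_i=e]\bigr)\cdot\bigl([\rho_i=e]\circ V_i\bigr).
\]
A second application of Lemma~\ref{lem:bilinear} gives a program for $W_{i+1}$ of length
\[
L_{i+1}\leq16L_i+\Lambda^{O(1)}.
\]
The easy functions used at stage $i$ are built directly from $r_0$, $r_i$, $\rho_i$ and the auxiliary variables. Thus the rules of Lemma~\ref{lem:formula} are nested a bounded number of times, and the polynomial term is the same for all $i$. It follows that $W_{d+1}$ has a program of length $16^d\Lambda^{O(1)}$, which can be written down within the stated time.

Finally, $W_{d+1}$ adds $\pi_d$ to $r_{d+1}$ and changes nothing else. By Lemma~\ref{lem:pulse}, it is the identity exactly when $\Phi$ is false.
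\end{proof}

\subsection{Word problems, Schreier graphs and commensurators}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the automaton $\A$ of Lemma~\ref{lem:automaton}. Apply Proposition~\ref{prop:reduction} to $\Phi$, and translate each instruction by Proposition~\ref{prop:simulation}. This gives the required group word in time $16^d|\Phi|^{O(1)}$. If a language belongs to $\CH$, then its complement reduces to the evaluation of counting sentences with a fixed number of quantifiers. Composing the two reductions proves $\CH$-hardness.
\end{proof}

The next consequence requires no assumption from complexity theory.

\begin{corollary}\label{cor:depth}
For every $n\geq2$, the group of $\A$ contains a nontrivial element of length $\ell\leq n^{O(1)}$ that fixes all binary words of length $2^n$. For some $\ell\leq n^{O(1)}$, the graph $\Gamma_\ell$ has a component of diameter at least $2^n$.
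\end{corollary}
\begin{proof}
By Lemma~\ref{lem:arith}(c), a program of polynomial size adds the sequence $\lfloor t/2^n\rfloor\bmod2$ to one register. Let $w\in Q^\ell$ be its translation. By the proof of Proposition~\ref{prop:simulation}, $w$ adds a fixed nonzero periodic sequence $e$ to its binary input. This sequence vanishes on the first $2^n$ blocks, which contain more than $2^{n+1}$ letters. This proves the first assertion, and shows that the least period $P$ of $e$ exceeds $2^{n+1}$.

Each letter permutes $Q^\ell$, so every vertex in the component of $w$ is reached from $w$ by reading some input. After an input of length $j$, the resulting state sequence adds the shift of $e$ by $j$. Its action therefore determines $j$ modulo $P$. We obtain a surjection from the component to $\Z/P\Z$ under which adjacent vertices differ by $\pm1$. The diameter is consequently at least $\lfloor P/2\rfloor\geq2^n$.
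\end{proof}

Let $\mathbb F$ be the free group of rank two and $T$ its Cayley tree. An automorphism $g$ of $T$ \emph{commensurates} $\mathbb F$ if $\mathbb F\cap g^{-1}\mathbb Fg$ has finite index in both $\mathbb F$ and $g^{-1}\mathbb Fg$. The \emph{abstract commensurator} of $\mathbb F$ is the group of isomorphisms between finite-index subgroups, where two isomorphisms are identified if they agree on a finite-index subgroup.

\begin{corollary}\label{cor:comm}
The commensurator of $\mathbb F$ in $\operatorname{Aut}(T)$ and the abstract commensurator of $\mathbb F$ each contain a finitely generated subgroup with a $\CH$-hard word problem.
\end{corollary}
\begin{proof}
The group of a bireversible automaton over two letters embeds in the group of automorphisms of $T$ that fix the identity vertex and commensurate $\mathbb F$; see~\cite{MNS} and~\cite[Section~2.3]{Francoeur}. Conjugation maps the latter group to the abstract commensurator. An element of the kernel centralizes a finite-index subgroup of $\mathbb F$, so it fixes every vertex belonging to that subgroup. The convex hull of these vertices is $T$. The map is therefore injective, and Theorem~\ref{thm:main} gives both assertions.
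\end{proof}

\subsection{Three states}
The alphabet in Theorem~\ref{thm:main} is as small as possible. With a larger alphabet, very few states are needed.

\begin{theorem}\label{thm:three}
There is a bireversible automaton with three states whose group has a $\CH$-hard word problem.
\end{theorem}
\begin{proof}
Use the alphabet $\{0,\ldots,511\}$, and regard the nine bits of each letter as tracks $z_0,\ldots,z_8$, with $z_0$ least significant. For $e\in\{0,1\}$, state $q_e$ adds $e$ to the current bit of $z_0$ and moves to $q_{e\oplus z_1}$. Thus $q_0$ performs $z_0\xe\Sigma z_1$. A third state stays in place and applies the permutation
\[
\lambda=(0\ 1\ \cdots\ 508)(509\ 510)
\]
to each letter. Since $q_0$ and $q_1$ copy $z_1$, this automaton is bireversible.

The product $q_0q_1$ applies $\iota=(0\ 1)(2\ 3)\cdots(510\ 511)$ to each letter. The two cycles of $\lambda$ have coprime lengths, so each is a power of $\lambda$. Conjugating $(509\ 510)$ by $\iota$ gives $(508\ 511)$. The long cycle then gives $(j\ 511)$ for every $j\leq508$, and conjugating $(0\ 511)$ by $\iota$ gives $(1\ 510)$. These transpositions connect all letters. Hence the group contains every letterwise permutation. In particular, for distinct $i,j,l$, it contains
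\[
z_i\xe1,\qquad z_i\xe z_j,\qquad z_i\xe z_jz_l,\qquad z_i\xe\Sigma z_j,\qquad z_i\xe\Sigma^+z_j.
\]

Identify six of the tracks with $v_1,v_2,x,u,a,b$. Each right-hand side in~\eqref{eq:gen1} and~\eqref{eq:gen2} is a product of at most three factors, none of which depends on the target. A product of two factors can be added by Lemma~\ref{lem:comm}(b), using two of the three spare tracks. In particular, it can be added to the third spare track, and another application of the lemma gives a product of three factors. Thus all ten operations are represented by fixed words that restore the spare tracks. The original operations fix $\bar x$ and do not read it, so substituting these words preserves both triviality and nontriviality. The result follows from the reduction in Theorem~\ref{thm:main}.
\end{proof}

\end{document}
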